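\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\WPC}{\operatorname{WPC}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A Short Proof of NP-Completeness for\\ Weak Partition Connectivity in Hedgegraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Wang that the threshold problem for the weak partition connectivity (WPC) of an unweighted hedgegraph is NP-complete, even on connected full-support split systems. The reduction starts from Exact Cover by 3-Sets, creates five hedges per triple, and is analyzed by one counting argument. It also shows that the problem stays hard when the $m$ hedges are pairwise distinct, each has a side of three vertices, and the threshold is $m-2$. As a consequence, testing whether WPC equals hedge connectivity on full-support split systems is coNP-complete.
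\end{abstract}

\section{Introduction}\label{sec:introduction}
\subsection{Background and related work}

In a hedgegraph, the hyperedges of a hypergraph are bundled into \emph{hedges}, each of which survives or fails as a unit. The model comes from the study of networks with shared risks~\cite{CDPRV}, and its name is due to Ghaffari, Karger, and Panigrahi~\cite{GKP}. Weak partition connectivity (WPC) measures how well the hedges join the blocks of a vertex partition. On graphs it is the maximum number of edge-disjoint spanning trees~\cite{NW,Tutte}, and on hypergraphs it is still computable in polynomial time~\cite{FKK}. Chandrasekaran, Chekuri, Wang, and Zhu~\cite{CCWZ} extended it to hedgegraphs and left its complexity open.

Wang and Wang~\cite{WW} settled the question by proving NP-completeness, and theirs is the only earlier proof that we know. They first rewrite WPC as a maximum density over the row sets of a binary matrix. They then encode an $n$-vertex subcubic graph by $O(n^4)$ base and reward rows, repeated with two different multiplicities. A sequence of exchange arguments identifies the densest row sets and expresses their density through the independence number. A final estimate shows that this information survives rounding.

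Our proof shares two elementary observations with~\cite{WW}: membership in NP and the formula for the score of a partition. Both are proved in Section~\ref{sec:definitions}. We also use a standard local replacement that turns one triple into five, so that any two of the resulting triples meet at most once. It is in the style of the reduction to Partition into Triangles in~\cite{GJ}, and to the best of our recollection a $k$-uniform version appears in the work of Karpi\'nski, Ruci\'nski, and Szyma\'nska~\cite{KRS}. We claim no novelty for this gadget, and we verify all that we need about it. The new step is Lemma~\ref{lem:count}, which shows that after this replacement WPC detects exact covers with no further construction.

\subsection{Main results}

A \emph{full-support split system} on a vertex set $V$ is a hedgegraph all of whose hedges have the form $\{L,V\setminus L\}$ with $\varnothing\ne L\subsetneq V$. The hyperedges $L$ and $V\setminus L$ are the \emph{sides} of the hedge.

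\begin{theorem}\label{thm:main}
It is NP-complete to decide whether $\WPC(G)\le K$, where the input consists of an explicitly listed unweighted hedgegraph $G$ and an integer $K$. The problem is NP-complete already for connected full-support split systems. One may further require that no split is repeated, that every hedge has a side of exactly three vertices, and that $K=m-2$, where $m$ is the number of hedges.
\end{theorem}

The first two assertions are~\cite[Theorem~1.1]{WW}. The third is a by-product of our reduction.

The idea is as follows. Given $m$ triples on $V$, let each define the split between itself and its complement. Then $\WPC\le m-2$ means that some partition has $p\ge2$ blocks and at least $p$ of the triples are unions of blocks. An exact cover is such a partition. If the triples overlap sparsely enough, a count shows that there are no others. Only one threshold is examined, so the argument needs no density formula, multiplicities, or exchange arguments.

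\subsection{Organization}

Section~\ref{sec:definitions} recalls the definitions and computes the score of a partition. Section~\ref{sec:hardness} contains the reduction, the proof of Theorem~\ref{thm:main}, and a consequence for hedge connectivity. Section~\ref{sec:conclusion} closes with two questions.

\section{Definitions and the partition score formula}\label{sec:definitions}

\subsection{Definitions and input conventions}\label{subsec:definitions}

We use the model of~\cite{CCWZ,WW}. A hedgegraph $G=(V,\cE)$ has a vertex set $V$ with $|V|\ge2$ and a list $\cE$ of $m$ hedges. A hedge is a family of pairwise disjoint nonempty subsets of $V$, its hyperedges. The input lists $V$ and the vertices of each hyperedge of each hedge. We call $G$ \emph{connected} if all its hyperedges together form a connected hypergraph on $V$.

Let $\cP$ be a partition of $V$ into nonempty \emph{blocks}. For a hedge $e$, take the hypergraph on $V$ formed by the hyperedges of $e$, and contract each block to one vertex. Write $\kappa_e(\cP)$ for the number of components of the result, isolated vertices included. Set
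\[
D_G(\cP)=\sum_{e\in\cE}\bigl(|\cP|-\kappa_e(\cP)\bigr),\qquad
\WPC(G)=\min_{|\cP|\ge2}\left\lfloor\frac{D_G(\cP)}{|\cP|-1}\right\rfloor.
\]
For an integer $K$, it follows that
\begin{equation}\label{eq:certificate}
\WPC(G)\le K\quad\Longleftrightarrow\quad
D_G(\cP)<(K+1)(|\cP|-1)\ \text{ for some $\cP$ with $|\cP|\ge2$}.
\end{equation}
Evaluating $D_G(\cP)$ takes one component search per hedge. A partition is therefore a certificate that can be checked in polynomial time, and the threshold problem lies in NP.

\subsection{The partition score formula}

Let $G$ be a full-support split system. Given a partition $\cP$, call a subset of $V$ \emph{closed} if it is a union of blocks. A set is closed exactly when its complement is. Let $u(\cP)$ be the number of hedges whose sides are closed.

\begin{lemma}[{\cite[Lemma~2.1]{WW}}]\label{lem:score}
If $|\cP|\ge2$, then $D_G(\cP)=m(|\cP|-1)-u(\cP)$.
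\end{lemma}
\begin{proof}
After contraction, the two sides of a hedge $e$ still cover all vertices. They stay disjoint if they are closed, and then $\kappa_e(\cP)=2$. Otherwise they intersect, and $\kappa_e(\cP)=1$. Now sum over the hedges.
\end{proof}

Taking $K=m-2$ in~\eqref{eq:certificate}, the inequality there becomes $u(\cP)>|\cP|-1$. Hence
\begin{equation}\label{eq:criterion}
\WPC(G)\le m-2\quad\Longleftrightarrow\quad
u(\cP)\ge|\cP|\ \text{ for some $\cP$ with $|\cP|\ge2$}.
\end{equation}

\section{NP-completeness and comparison with hedge connectivity}\label{sec:hardness}

An instance of Exact Cover by 3-Sets is a finite set $X$ with a family $\cC$ of three-element subsets of $X$. The question is whether $\cC$ contains an \emph{exact cover}, that is, a subfamily that partitions $X$. This problem is NP-complete; see~\cite{Karp} and~\cite[Problem~SP2]{GJ}. We use no other result without proof.

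\subsection{The reduction construction}\label{subsec:construction}

Let $(X,\cC)$ be an instance. We may assume that $\cC\ne\varnothing$. Obtain $V$ from $X$ by adding two new vertices $a_{C,x}$ and $b_{C,x}$ for each $C\in\cC$ and each $x\in C$. Every $C\in\cC$ gives three \emph{rows}
\[
R_{C,x}=\{x,\,a_{C,x},\,b_{C,x}\}\qquad(x\in C)
\]
and two \emph{columns}
\[
A_C=\{a_{C,x}:x\in C\},\qquad B_C=\{b_{C,x}:x\in C\}.
\]
For $C=\{x,y,z\}$, these are the three rows and the last two columns of the array
\[
\begin{array}{c|cc}
x&a_{C,x}&b_{C,x}\\
y&a_{C,y}&b_{C,y}\\
z&a_{C,z}&b_{C,z}
\end{array}
\]
We refer to these five triples as \emph{lines}; the set $C$ itself is not a line. Let $G$ be the hedgegraph on $V$ with one hedge $\{L,V\setminus L\}$ for each line $L$. Then $u(\cP)$ is the number of closed lines.

Different arrays overlap only in $X$, and a line has at most one vertex in $X$. Together with the picture, this gives two properties.
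\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item\label{it:linear} Two distinct lines share at most one vertex.
\item\label{it:degree} Every line has at least two vertices outside $X$, and each vertex outside $X$ lies on exactly two lines.
\end{enumerate}

\begin{lemma}\label{lem:cover}
The set $V$ can be partitioned into lines if and only if $\cC$ contains an exact cover.
\end{lemma}
\begin{proof}
Given an exact cover, take the three rows of each of its members and the two columns of every other member of $\cC$. These lines partition $V$.

Conversely, fix a partition of $V$ into lines. The only lines through $a_{C,x}$ are $R_{C,x}$ and $A_C$, so $R_{C,x}$ is used exactly when $A_C$ is not. Thus each $C$ has either all or none of its rows used. Every $x\in X$ lies in exactly one used row, so the sets $C$ whose rows are used form an exact cover.
\end{proof}

\begin{lemma}[Counting closed lines]\label{lem:count}
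A partition $\cP$ of $V$ satisfies $u(\cP)\ge|\cP|$ if and only if all its blocks are lines.
\end{lemma}
\begin{proof}
Blocks are closed, so a partition into lines satisfies the inequality.

For the converse, give each block one unit of charge, and let it divide this unit equally among the lines that contain the whole block. A block contained in no line sends nothing. A closed line $L$ is the union of one, two, or three blocks.
\begin{itemize}[itemsep=0pt]
\item \emph{One block.} This block is $L$, and it lies in no other line. So $L$ receives exactly $1$.
\item \emph{Two blocks.} One of them has two vertices, so by~\ref{it:linear} it sends its whole unit to $L$. The other sends a positive amount to $L$.
\item \emph{Three blocks.} All are singletons, and by~\ref{it:degree} two of them send $1/2$ each to $L$. The third sends a positive amount to $L$.
\end{itemize}
Thus every closed line receives at least $1$, and it receives more than $1$ unless it is a block. The total charge sent is at most $|\cP|$. If $u(\cP)\ge|\cP|$, then there must be exactly $|\cP|$ closed lines, each of which is a block. These account for all the blocks of $\cP$.
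\end{proof}

\subsection{Proof of NP-completeness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in NP was shown in Section~\ref{subsec:definitions}.

The hedgegraph $G$ has $|V|=|X|+6|\cC|\ge9$ vertices and $m=5|\cC|$ hedges. Its explicit description has $m|V|$ vertex incidences and can be written in polynomial time. Each hedge has one side of size three and one of size at least six. Hence $G$ is a full-support split system, and distinct lines give distinct splits. For any $C\in\cC$, the hyperedges $V\setminus A_C$ and $V\setminus B_C$ cover $V$ and both contain the nonempty set $X$. So $G$ is connected.

A partition of $V$ into lines has $|V|/3\ge3$ blocks. Therefore~\eqref{eq:criterion}, Lemma~\ref{lem:count}, and Lemma~\ref{lem:cover} give
\begin{align*}
\WPC(G)\le m-2
&\quad\Longleftrightarrow\quad V\text{ can be partitioned into lines}\\
&\quad\Longleftrightarrow\quad \cC\text{ contains an exact cover}.\qedhere
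\end{align*}
\end{proof}

\subsection{Hedge connectivity}

The \emph{hedge connectivity} $\lambda(G)$ is the minimum, over all two-block partitions, of the number of hedges having a hyperedge that meets both blocks. On full-support split systems it is easy to compute~\cite[Proposition~3.4]{WW}. Our reduction shows that it is nevertheless hard to tell whether WPC coincides with it.

\begin{corollary}\label{cor:equality}
On connected full-support split systems, deciding whether $\WPC(G)=\lambda(G)$ is coNP-complete.
\end{corollary}
\begin{proof}
For a two-block partition $\cP$, the number of hedges in the definition of $\lambda(G)$ is $D_G(\cP)$. By Lemma~\ref{lem:score} this equals $m-u(\cP)$, where $u(\cP)$ now counts the hedges whose sides are the two blocks. If $\mu$ is the largest multiplicity of a split, we obtain $\WPC(G)\le\lambda(G)=m-\mu$. So $\WPC(G)\ne\lambda(G)$ is equivalent to $\WPC(G)\le m-\mu-1$. This condition is in NP, and by Theorem~\ref{thm:main} it is NP-hard already when $\mu=1$.
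\end{proof}

\section{Conclusions and open questions}\label{sec:conclusion}

The NP-completeness theorem of~\cite{WW} follows from Exact Cover by 3-Sets through a standard gadget and a single count. Since WPC is the floor of its unrounded version, the same reduction shows that computing the latter is NP-hard. Wang and Wang also derive from their construction a separate refinement about row supports normalized at a reference vertex~\cite[Corollary~4.3]{WW}. Our three-vertex condition is a different restriction, and we do not reprove that corollary.

The reduction suggests two questions. First, what is the complexity of WPC on full-support split systems in which every hedge has a side of at most two vertices? Second, is there a constant $c>1$ such that approximating WPC within a factor $c$ is NP-hard on general hedgegraphs? By the approximation schemes of~\cite[Section~5]{WW}, such a result would need hedges with an unbounded number of components, unless $\mathrm P=\mathrm{NP}$.

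\end{document}
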